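\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{Stability structures from flat cylinders}
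\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiden, Katzarkov and Kontsevich identified the space of marked flat structures on a graded surface of finite type with a union of components of the space of stability structures on its Fukaya category.
We give a short proof which does not classify the objects of the category and which treats finite and infinite area together.
Harder--Narasimhan filtrations are obtained from coherent sheaves on $\mathbb P^1$, one copy for each flat cylinder.
The image is shown to be open and closed by extending a Lipschitz function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Flat surfaces as stability structures}

A half-translation surface assigns a length and a phase to each of its saddle connections and closed geodesics.
A stability structure in the sense of Bridgeland~\cite{bridgeland} assigns a mass and a phase to each stable object of a triangulated category.
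Following a proposal of Kontsevich--Soibelman~\cite{ks}, Haiden, Katzarkov and Kontsevich~\cite{hkk} proved that the first is an instance of the second.
This paper gives a simpler proof of their result (Theorems~\ref{thm_stability} and~\ref{thm_main} below).

\begin{thm*}[\cite{hkk}]
Let $X$ be a graded surface of finite type and $\cF(X)$ its Fukaya category over any field.
Each marked flat structure on $X$ determines a stability structure on $\cF(X)$ whose central charge is the period map, and whose stable objects are the saddle connections and the closed geodesics with irreducible local system.
The resulting map
\[
\cM(X)\longrightarrow\Stab(\cF(X))
\]
is a biholomorphism onto a union of connected components.
\end{thm*}

As in \cite{hkk}, the area may be finite or infinite, and poles of any order and conical points of infinite angle are allowed.
From that paper we take only the constructions needed to state the theorem: the category, the objects attached to curves, and their homology classes.
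They are listed in Subsection~\ref{subsec_definitions}.

\subsection{Cylinders and t-structures}

The main difficulty is to find a Harder--Narasimhan filtration for an arbitrary twisted complex.
In \cite{hkk} this is done by first proving that every object is a sum of curves, which requires the solution of a tame matrix problem.

We start instead with a surface whose periods are rational.
In each rational direction it decomposes into strips and cylinders.
The saddle connections crossing a cylinder behave like the line bundles $\cO(n)$ on $\mathbb P^1$, and the geodesics parallel to it behave like skyscraper sheaves.
On $\mathbb P^1$, a non-zero map from a line bundle to a simple skyscraper sheaf has a line bundle as kernel, and a non-zero map of line bundles has torsion cokernel.
A formal argument (Lemma~\ref{lem_heart}) turns these two facts into a t-structure on $\cF(X)$.
The Harder--Narasimhan filtration of an object $E$ is then found by truncating at the phase of $Z(E)$ and repeating.

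\subsection{Period charts of uniform size}

A change of periods can be viewed as a Lipschitz function on the set of conical points of the universal cover.
Extending this function to the whole cover realizes the change by a bi-Lipschitz deformation of the flat structure, with constants independent of the surface (Proposition~\ref{prop_deform}).
We use this twice.
It reduces the construction of stability structures to the rational case.
It also shows that the image of $\cM(X)$ contains a ball of radius $1/30$ around each of its points, so the image is open and closed.

\subsection{Comparison with earlier work}

The proof in \cite{hkk} uses representations of nets, minimal twisted complexes and the classification of objects.
It constructs period coordinates separately for finite and infinite area, and it proves closedness by a compactness argument for Delaunay partitions.
None of these steps is needed here.
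We keep, and reprove, four ideas from \cite{hkk}: geodesic representatives of curves, the computation of morphisms in the universal cover, the estimate giving the support property, and the recovery of a surface from its Voronoi cells.

Christ--Haiden--Qiu~\cite{chq} gave another proof for surfaces of infinite area, using perverse schobers and the tilting method of Bridgeland--Smith~\cite{bs}.
As they point out, that method does not reach finite area.
Takeda~\cite{takeda}, building on \cite{hkk} and its classification, proved that the map is onto for fully stopped surfaces.

Several of our tools come from elsewhere.
Treating every rational slope like the slope of torsion sheaves is modeled on the theory of curves of genus one, due to Atiyah~\cite{atiyah} and, in the singular case, Burban--Kreussler~\cite{bk}.
Bocklandt~\cite{bocklandt} used cylinder decompositions to glue Fukaya categories.
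The operation $*$ and its use to recognize hearts are from \cite[\S1.3]{bbd}, and the view of a slicing as a nested family of t-structures is in \cite[\S3]{bridgeland}.
The norm \eqref{eq_norm} is that of Avila--Gou\"ezel--Yoccoz~\cite{agy}, who showed that it gives a complete metric on strata of compact translation surfaces.
The extension formula is McShane's~\cite{mcshane}.
Eskin--Rafi~\cite{er} also use Lipschitz extension on the universal cover, to compare this norm with the Hodge norm.

\section{Geometry of flat surfaces}

Subsection~\ref{subsec_flat} fixes notation.
In Subsection~\ref{subsec_finite} we confine the geodesics of finite length to a compact set, and in Subsection~\ref{subsec_deform} we deform a flat structure to one with prescribed periods.

\subsection{Flat structures and phases}
\label{subsec_flat}

Let $X$ be a \textbf{graded surface}, that is, an oriented surface with a line field, and let $\tau$ be the double cover given by the orientations of the line field.
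We assume that $X$ is connected and of \textbf{finite type}: $\partial X$ has finitely many components and $\Gamma=H_1(X,\partial X;\mathbb Z_\tau)$ is finitely generated.

A \textbf{flat structure} makes $X$ the real blow-up of a complete half-translation surface at its conical points.
For some $R>0$, the ball of radius $R$ about each conical point is a standard cone of angle $n\pi$, with $1\le n\le\infty$.
We record the structure by the square root $\alpha$ of its quadratic differential.
This is a closed $\mathbb C_\tau$-valued $1$-form, equal to $e^{i\vartheta}(dr+ir\,d\vartheta)$ in polar coordinates near $\partial X$.

All flat structures are \textbf{marked} by a homotopy class of paths from the line field to the horizontal foliation.
A graded curve $c$ then has a continuous \textbf{phase function} $\phi$, with $\alpha(\dot c)\in\pm\mathbb R_{>0}e^{\pi i\phi}$.
It also has a class in $\Gamma$, on which the \textbf{period map} $Z=Z_\alpha:\Gamma\to\mathbb C$ takes the value $\int_c e^{\pi i\phi}|\alpha|$.
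The space $\cM(X)$ consists of marked flat structures modulo graded isotopy.
Its topology is induced by $C^\infty$ convergence of $\alpha$ on compact sets, together with convergence of phases.

Let $\tX$ be the universal cover of $X$ and $\Sigma$ the set of its boundary components.
We assume $|\Sigma|\ge2$; the remaining cases are discussed after Theorem~\ref{thm_main}.
Collapsing each boundary component to a point gives a complete metric space $\tX_\alpha\supset\Sigma$.
On it $\alpha=dz$ for a function $z$, and deck transformations act by $z\mapsto\pm z+\mathrm{const}$.

All conical points of $\tX_\alpha$ have infinite angle, so $\tX_\alpha$ is CAT(0) \cite[II.3.14, II.4.1]{bh}.
We use the following standard consequences \cite[II.1.4, II.2.5, II.6.8]{bh}.
Two points are joined by a unique locally shortest path, which is shortest.
It is straight except at finitely many points of $\Sigma$, where it makes angles $\ge\pi$.
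The distance to a geodesic line is a convex function.
If the displacement $d(x,gx)$ of an isometry $g$ attains a positive minimum at $x$, then $x$ lies on a $g$-invariant geodesic line.

\subsection{Finite geodesics}
\label{subsec_finite}

A \textbf{finite geodesic} is a saddle connection, or a closed geodesic avoiding the conical points.
It is embedded, being a leaf of the foliation in some direction.
A closed geodesic lies in a maximal open flat \textbf{cylinder}, bounded by saddle connections, which has finite height or is half-infinite.
No finite geodesic enters a half-infinite cylinder transversely, since it could not leave again.

Since $X$ has finite type, it contains a compact surface $S$ whose complement consists of finitely many \textbf{ends}.
Each end is an annulus $\mathbb R_{>0}\times S^1$, or a half-strip $\mathbb R_{>0}\times[0,1]$ with its two long sides in $\partial X$.

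\begin{lem}\label{lem_compact}
There is a compact set $K_\alpha\subset X$ which contains a geodesic from each isotopy class of finite geodesics.
\end{lem}

\begin{proof}
Consider an end, attached to $S$ along a circle or arc $\delta$.
A finite geodesic contained in this end is isotopic to $\delta$, so these account for finitely many classes.
Any other finite geodesic is embedded, so each of its excursions into the end is homotopic to a subarc of $\delta$, where an endpoint on $\partial X$ may slide.
An excursion is shortest in its homotopy class, and therefore no longer than $\delta$.

It remains to see that the straight segments of bounded length which meet a compact set stay in a compact set.
By iteration, it suffices to treat length $R/4$.
For segments starting at distance $\ge R/2$ from the conical points, this is continuity of the exponential map.
The others lie in a standard cone, where the polar angle changes by less than $\pi$ along a segment.
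\end{proof}

For $v\in\Hom(\Gamma,\mathbb C)$ put
\begin{equation}\label{eq_norm}
\|v\|_\alpha=\sup_\gamma\frac{|v(\gamma)|}{|Z(\gamma)|},
\end{equation}
where $\gamma$ runs over the graded finite geodesics.

\begin{cor}\label{cor_support}
The number $\|v\|_\alpha$ is finite for every $v$.
Hence, for any norm on $\Gamma\otimes\mathbb R$, there is a constant $C$ with $\|\gamma\|\le C|Z(\gamma)|$ for all finite geodesics $\gamma$.
In particular, finite geodesics of bounded length have only finitely many periods.
\end{cor}

\begin{proof}
Represent $v$ by a closed form $\omega$ which vanishes near $\partial X$.
On $K_\alpha$ it is bounded by a multiple of $|\alpha|$, and $|Z(\gamma)|$ is the length of $\gamma$.
For the second claim, apply the first to a basis of $\Hom(\Gamma,\mathbb C)$.
\end{proof}

\subsection{Deformation by Lipschitz extension}
\label{subsec_deform}

Two flat structures $\alpha,\beta$ are \textbf{$\varepsilon$-close} on a subset of $X$ if
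\[
\bigl|\log(\beta(\xi)/\alpha(\xi))\bigr|\le\varepsilon
\]
for all non-zero tangent vectors $\xi$ at points of the subset outside $\partial X$.
The branch of the logarithm is fixed by the markings.
For a graded curve in the subset, the two phase functions then differ by at most $\varepsilon/\pi$, and the two lengths by a factor of at most $e^\varepsilon$.

\begin{prop}\label{prop_deform}
If $\|v\|_\alpha\le1/6$, there is a flat structure $\beta=\alpha+\omega$ with periods $Z_\alpha+v$ which is $6\|v\|_\alpha$-close to $\alpha$ on all of $X$.
The form $\omega$ vanishes within distance $R/10$ of $\partial X$.
\end{prop}

\begin{proof}
Let $w$ be $\re v$ or $\im v$, and put $\kappa=\|v\|_\alpha$.
Choose $u:\Sigma\to\mathbb R$ such that $u(q)-u(p)$ is the value of $w$ on a path from $p$ to $q$.
For each deck transformation $g$ we have
\begin{equation}\label{eq_equivariant}
u\circ g=\pm u+c_g,
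\end{equation}
where $c_g$ is a constant and the sign is the monodromy of $\tau$.
The geodesic from $p$ to $q$ consists of saddle connections, so $u$ is $\kappa$-Lipschitz.

Extend $u$ by constants to the union $N$ of the balls of radius $R/4$ about the points of $\Sigma$.
These points are at distance $\ge R$ from each other, so $u$ is $2\kappa$-Lipschitz on $N$.
Extend it to $\tX_\alpha$ by
\[
u(x)=\frac12\inf_{y\in N}\bigl(u(y)+2\kappa\,d(x,y)\bigr)+\frac12\sup_{y\in N}\bigl(u(y)-2\kappa\,d(x,y)\bigr).
\]
The infimum and the supremum are both $2\kappa$-Lipschitz extensions, and a change of sign of $u$ exchanges them.
So their average still satisfies \eqref{eq_equivariant}.

At distance $>R/10$ from $\Sigma$, convolve $u$ with a radial mollifier of radius $R/10$.
This preserves \eqref{eq_equivariant} and the Lipschitz bound, and it changes nothing within distance $3R/20$ of $\Sigma$.
Now $du$ descends to a smooth closed $\mathbb R_\tau$-valued form on $X$, with periods $w$ and norm $\le2\kappa$.

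Combining the real and imaginary parts gives a form $\omega$ with periods $v$ and
\[
|\omega(\xi)|\le3\kappa|\alpha(\xi)|\le\tfrac12|\alpha(\xi)|.
\]
Thus $\beta=\alpha+\omega$ is closed and non-degenerate, and it has the same cones as $\alpha$.
It is bi-Lipschitz to $\alpha$, hence complete.
Mark it by the path $\alpha+t\omega$, $0\le t\le1$.
The bound on closeness follows from $|\log(1+\zeta)|\le2|\zeta|$ for $|\zeta|\le1/2$.
\end{proof}

\section{Geodesics in the Fukaya category}

Subsection~\ref{subsec_definitions} recalls the definition of $\cF(X)$.
In Subsection~\ref{subsec_tighten} we pull curves tight while controlling their phases.
The last two subsections compute morphisms between finite geodesics.

For classes of objects $\mathcal U,\mathcal V$ in a triangulated category, $\mathcal U*\mathcal V$ is the class of objects $E$ which fit in an exact triangle $U\to E\to V$ with $U\in\mathcal U$ and $V\in\mathcal V$.
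This operation is associative.
We write $\langle\mathcal U\rangle$ for the class of iterated extensions of objects of $\mathcal U$, including $0$.

\subsection{Arcs, curves and their classes}
\label{subsec_definitions}

Fix a field $\mathbb K$.
The \textbf{marked boundary} of $S$ consists of $S\cap\partial X$ and the \textbf{auxiliary circles} along which the annular ends are attached.
The following constructions are from \cite[\S\S3.3, 4.1, 5.2]{hkk}.
They are independent of the classification of objects.

\paragraph{(F1) The category.}
A system of disjoint, non-isotopic graded arcs ending on the marked boundary defines an $A_\infty$-category.
A basis of its morphisms is given by the identities and the \textbf{boundary paths}, which run along the marked boundary from one arc to another with the surface on their right.
One has $\mu^1=0$.
Up to sign, $\mu^2$ concatenates paths, and it is zero on paths which cannot be concatenated.
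The higher $\mu^k$ count immersed polygons.
For a full arc system, which cuts $S$ into polygons, the homotopy category $\cW$ of twisted complexes is independent of the system.
The construction is functorial for immersions of marked surfaces.

At a conical point, a boundary path $a$ from $\gamma$ to $\gamma'$ is a counterclockwise angle of some size $\vartheta>0$.
In terms of the phases at these ends, its degree is
\begin{equation}\label{eq_degree}
|a|=\phi(\gamma)-\phi(\gamma')+\vartheta/\pi.
\end{equation}

\paragraph{(F2) Objects from curves.}
A \textbf{curve} is the projection to $X$ of an arc in $\tX$ joining two different elements of $\Sigma$, or of an embedded line invariant under a primitive deck transformation $g$.
A graded curve $c$ with a local system $V$ of finite rank defines an object $E(c,V)\in\cW$, which depends only on its graded isotopy class.
We omit $V=\mathbb K$ from the notation and identify an arc with its object.

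These objects are given by chains.
A \textbf{chain} is a finite or $g$-periodic sequence of disjoint arcs $\gamma_i\subset\tX$, where $\gamma_i$ joins $p_{i-1}$ to $p_i$ and the $p_i\in\Sigma$ are distinct.
Between $\gamma_i$ and $\gamma_{i+1}$ there is one boundary path $a_i$, pointing forwards or backwards.
Joining the $\gamma_i$ by these paths and rounding the corners gives a curve $c$.
A grading of $c$ grades the $\gamma_i$ so that $|a_i|=1$, and
\begin{equation}\label{eq_chain}
E(c,V)\cong\Bigl(\bigoplus V\otimes\gamma_i,\ \sum T_i\otimes a_i\Bigr),
\end{equation}
where $T_i$ is parallel transport.
In the periodic case one sums over a period, and the $a_i$ must not all point the same way.

If $c$ is parallel to an auxiliary circle, then $E(c,V)$ is instead the cone of $T\otimes1-1\otimes y$ on $V\otimes L$.
Here $L$ is an arc ending on the circle, $y$ is the boundary path once around the circle, and $T$ is the monodromy.

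The \textbf{Fukaya category} $\cF(X)$ is the full triangulated subcategory of $\cW$ generated by the objects $E(c,V)$.
Thus arcs ending on auxiliary circles are left out.

\paragraph{(F3) Classes.}
There is a homomorphism $K_0(\cF(X))\to\Gamma$ which sends $E(c,V)$ to $\operatorname{rk}(V)[c]$.
We also write $Z$ for its composition with the period map.

\subsection{Geodesic representatives}
\label{subsec_tighten}

Fix a flat structure $\alpha$.
A \textbf{geodesic object} $G$ is a graded saddle connection, or a graded closed geodesic with an irreducible local system.
It has a phase $\phi(G)$, and $Z(G)\in\mathbb R_{>0}e^{\pi i\phi(G)}$.
Its \textbf{mass} is $|Z(G)|$.
For $I\subset\mathbb R$ define
\[
\cP(I)=\cP_\alpha(I)=\bigl\langle\,\text{geodesic objects with phase in }I\,\bigr\rangle.
\]

\begin{lem}\label{lem_tighten}
Each $E(c,V)$ is an iterated extension of geodesic objects, of total mass at most $\operatorname{rk}(V)\cdot\operatorname{length}(c)$, with the following properties.
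\begin{enumerate}
\item If $c$ is an arc, they are the saddle connections on the geodesic joining its endpoints, taken in order of non-increasing phase.
\item If the phase function of $c$ takes values in $[a,b]$, where $b-a<1$, then their phases lie in $[a,b]$.
\end{enumerate}
In particular, $\cF(X)=\cP(\mathbb R)$.
\end{lem}

\begin{proof}
The geodesic joining the endpoints of an arc is a chain of saddle connections with angles $\vartheta_i\ge\pi$.
By \eqref{eq_degree}, the path $a_i$ raises the phase by $\vartheta_i/\pi-1\ge0$.
So \eqref{eq_chain} gives the first claim for arcs, together with (1).

Let $c$ be closed, with deck transformation $g$.
Since $c$ is graded, $g$ acts on $z$ by a translation.
It fixes no point of $\Sigma$, because a loop around a conical point cannot be graded.
If some geodesic $[x,gx]$ avoids $\Sigma$, it projects to a closed geodesic isotopic to $c$, and we filter $V$ by irreducible local systems.

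Otherwise every $[x,gx]$ contains some $p\in\Sigma$, and then $d(p,gp)\le d(x,gx)$.
By Corollary~\ref{cor_support}, the numbers $d(p,gp)$ have a minimum.
So $g$ preserves a geodesic line, which is a periodic chain of saddle connections.
If all the $a_i$ pointed the same way, periodicity of the phase would force $\vartheta_i=\pi$ for all $i$.
We could then push the line off $\Sigma$ to a parallel one, contrary to assumption.
Hence \eqref{eq_chain} applies.
In all cases the mass bound holds because geodesics minimize length.

For (2), let $\ell\subset\tX_\alpha$ be the geodesic just found, and let $x$ be a smooth point of $\ell$ at which the phase is $\phi$.
For all but countably many $\theta\in(b-1,a)$, the straight line $\lambda$ of phase $\theta$ through $x$ avoids $\Sigma$ and is transverse to $\ell$.
It separates $\tX$ and meets $\ell$ only at $x$.
If $\ell$ is infinite, its distance from $\lambda$ tends to infinity in both directions, by convexity.
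So the ends of the lift of $c$ lie on opposite sides of $\lambda$, and they stay there during an isotopy to the rounded geodesic.
The function $\im(e^{-\pi i\theta}z)$ is constant on $\lambda$ and strictly monotone on $c$.
Hence $c$ crosses $\lambda$ exactly once, with a phase $\phi'\in(\theta,\theta+1)$.

The index $\lceil\phi'-\theta\rceil$ of such a single crossing is an isotopy invariant, by Hopf's secant argument.
Indeed, identify the interior of $\tX$ with a plane in which $\lambda$ is a line.
The grading of an embedded curve extends continuously from its tangents to its secants.
A secant joining the two sides of $\lambda$ is never parallel to $\lambda$.
So the index can be read off from a secant joining points near the two ends, and there it is constant during the isotopy.
It follows that $\theta<\phi<\theta+1$.
Varying $\theta$ gives $\phi\in[a,b]$.
\end{proof}

Applying the lemma for $\beta$ to the finite geodesics of $\alpha$ gives the following.

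\begin{cor}\label{cor_compare}
Let $\beta$ be $\varepsilon$-close to $\alpha$ on $K_\alpha$, where $\varepsilon\le1$.
Then every geodesic object $G$ of $\alpha$ is an iterated extension of geodesic objects of $\beta$, with phases within $\varepsilon/\pi$ of $\phi(G)$ and total mass at most $3|Z_\alpha(G)|$. \qed
\end{cor}

\subsection{Morphisms between saddle connections}

\begin{lem}\label{lem_hom}
Let $\gamma,\gamma'$ be graded saddle connections.
A basis of $\Hom^*(\gamma,\gamma')$ is given by
\begin{itemize}
\item the identity, if $\gamma$ and $\gamma'$ agree up to shift,
\item the counterclockwise angles $\vartheta>0$ from $\gamma$ to $\gamma'$ at conical points,
\item one counterclockwise angle $\vartheta\in(0,\pi)$ from $\gamma$ to $\gamma'$ at each crossing.
\end{itemize}
The degrees are given by \eqref{eq_degree}, with $\vartheta=0$ for the identity.
\end{lem}

\begin{proof}
Boundary paths and immersed polygons lift to the universal cover.
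So $\Hom^*(\gamma,\gamma')$ is the direct sum of the morphism spaces from one lift of $\gamma$ to all lifts of $\gamma'$.
Each summand can be computed in a disk containing the two lifts, using any arc system on that disk.
Distinct lifts meet at most once in $\tX_\alpha$.
If they do not cross, (F1) gives the answer.

Suppose they cross, and let $p$ be an endpoint of $\gamma$.
Let $\gamma_l$ and $\gamma_r$ be the arcs which follow $\gamma$ from $p$ to the crossing and then turn left and right along $\gamma'$.
They form a chain for $\gamma'$ and can be made disjoint from $\gamma$.
There is one boundary path from $\gamma$ to $\gamma_l$, and none from $\gamma$ to $\gamma_r$.
The arc $\gamma_l$ has phase $\phi(\gamma')-\vartheta/\pi$ before its turn, so this path has the stated degree.
\end{proof}

\subsection{Cylinders and the projective line}
\label{subsec_cylinder}

Let $C$ be a cylinder of finite height.
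Rotate $\alpha$ so that $C$ is horizontal, and lift $C$ to a strip in $\tX_\alpha$.
Choose conical points $p_0$ on the bottom and $q_0$ on the top of the strip.
Let $p_n,q_n$ be their translates by $n$ circumferences to the left.
Let $L_n$ be the saddle connection $p_0q_n$, graded with phase in $(0,1)$.
This phase increases with $n$, with limits $0$ and $1$ as $n\to-\infty$ and $n\to+\infty$.

The angles at the bottom and at the top are morphisms $x,y:L_0\to L_1$ of degree zero.
Twisted complexes over the Kronecker quiver form the category $D^b(\mathbb P^1)$.
So we get an exact functor
\[
\Psi:D^b(\mathbb P^1)\to\cW,\qquad \Psi\cO=L_0,\quad\Psi\cO(1)=L_1,
\]
which sends the homogeneous coordinates to $x$ and $y$.
We read off its values from \eqref{eq_chain}.

\begin{itemize}
\item We have $\Psi\cO(n)\cong L_n$.
For $n>1$ use the chain $p_0,q_1,p_1,q_2,\dots,q_n$, and for $n<0$ the chain $p_0,q_0,p_{-1},q_{-1},\dots,q_n$.
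Their twisted complexes are the images of the standard complexes $\cO^{n-1}\to\cO(1)^n$ and $\cO^{1-n}\to\cO(1)^{-n}$ which represent $\cO(n)$.
The gradings agree, as one sees on the first arc of the chain.

\item The objects $\Psi\cO_0$ and $\Psi\cO_\infty$ are the cones of $x$ and $y$.
They are the arcs running once along the top and the bottom of $C$, and so are iterated extensions of saddle connections of phase $1$.

\item A closed point $t\neq0,\infty$ corresponds to an irreducible local system $V$ on the circle, with monodromy $T$.
The object $\Psi\cO_t$ is the cone of
\begin{equation}\label{eq_band}
T\otimes x-1\otimes y:V\otimes L_0\to V\otimes L_1.
\end{equation}
This is the closed geodesic of $C$ with phase $1$ and local system $V$.
\end{itemize}
In particular, $\Psi$ sends all torsion sheaves into $\cP(1)$.

If $C$ is half-infinite, let $L_0=L_1$ be an arc running through $C$ from a conical point to the auxiliary circle.
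Put $x=1$ and let $y$ be as in (F2).
The subalgebra $\mathbb K[y]$ of endomorphisms of $L_0$ gives a functor $\Psi:D^b(\mathbb A^1)\to\cW$.
Again the geodesic objects of $C$ are the shifts of the cones $\Psi\cO_t$ of \eqref{eq_band}.

\begin{lem}\label{lem_cylinder}
Let $t\ne0,\infty$.
\begin{enumerate}
\item The map $\Hom^*(F,\cO_t)\to\Hom^*(\Psi F,\Psi\cO_t)$ is an isomorphism for all $F$.
\item If $G$ is a geodesic object disjoint from the open cylinder $C$, then $\Hom^*(G,\Psi\cO_t)=\Hom^*(\Psi\cO_t,G)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be $L_0$, $L_1$, or an embedded arc disjoint from $C$.
Use (F1) to compute the two maps
\[
x,y:\Hom^*(\gamma,L_0)\to\Hom^*(\gamma,L_1).
\]
If $\gamma$ is $L_0$ or $L_1$, the monomials in $x,y$, including the identity, span a direct summand of this diagram.
That summand is the image of $\Psi$.
Every other boundary path to $L_1$ is obtained from a unique boundary path to $L_0$ by composing with one of $x,y$, and composing with the other one gives zero.
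Since $T$ is invertible, \eqref{eq_band} induces an isomorphism on the span of these other paths.
So they contribute nothing to $\Hom^*(\gamma,\Psi\cO_t)$.

This proves (1) for generators $F$, hence for all $F$.
It also gives $\Hom^*(\gamma,\Psi\cO_t)=0$ when $\gamma$ is disjoint from $C$.
The same argument with paths starting on $L_0,L_1$ gives $\Hom^*(\Psi\cO_t,\gamma)=0$.
Finally, the object $G$ in (2) is either such an arc, or is built from such arcs by \eqref{eq_band} for its own cylinder.
\end{proof}

\begin{prop}\label{prop_vanishing}
Let $G,G'$ be geodesic objects.
If $\phi(G)>\phi(G')$, then $\Hom(G,G')=0$.
If $\phi(G)=\phi(G')$, then every non-zero morphism $G\to G'$ is an isomorphism.
\end{prop}

\begin{proof}
For two saddle connections this is Lemma~\ref{lem_hom}.
Suppose one of the objects is a closed geodesic.
If the phases are equal, or if its cylinder is half-infinite, then the other object belongs to the same cylinder or is disjoint from it, and Lemma~\ref{lem_cylinder} applies.

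There remains the case $\phi(G)>\phi(G')$ with cylinders of finite height.
Let $d$ be the degree of the point $t$.
The resolutions $\cO(n-1)^d\to\cO(n)^d$ of $\cO_t$ give
\begin{equation}\label{eq_resolution}
\Psi\cO_t\in L_n^{d}*L_{n-1}^{d}[1]\qquad\text{for all }n\in\mathbb Z.
\end{equation}
Fix $\varepsilon>0$.
Both phases on the right are greater than $1-\varepsilon$ for $n\gg0$, and less than $1+\varepsilon$ for $n\ll0$.
So $G$ is an iterated extension of saddle connections of phase $>\phi(G)-\varepsilon$, and $G'$ is an iterated extension of saddle connections of phase $<\phi(G')+\varepsilon$.
For small $\varepsilon$, Lemma~\ref{lem_hom} finishes the proof.
\end{proof}

\section{Hearts from periodic directions}

This section takes the place of the classification of objects.
Subsection~\ref{subsec_criterion} gives a formal criterion for a heart, and Subsection~\ref{subsec_strips} checks it in a direction which decomposes the surface into strips and cylinders.

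\subsection{A criterion for hearts}
\label{subsec_criterion}

In the next lemma, think of $\cT$ as the simple torsion sheaves on a curve and of $\cL$ as the line bundles.

\begin{lem}\label{lem_heart}
Let $\cT$ and $\cL$ be classes of objects which together generate a triangulated category, and put $\cA=\langle\cT\cup\cL\rangle$.
Suppose that $\Hom^{<0}(\cA,\cA)=0$ and that, for all $G\in\cT\cup\cL$,
\begin{enumerate}
\item[(a)] every non-zero morphism $G\to T$ with $T\in\cT$ has its cone in $\cA[1]$,
\item[(b)] every non-zero morphism $G\to L$ with $L\in\cL$ has its cone in $\langle\cT\rangle$.
\end{enumerate}
Then $\cA$ is the heart of a bounded t-structure.
\end{lem}

\begin{proof}
An object of $F*G[1]$ is the cone of a morphism $G\to F$.
If the morphism is zero, the object also lies in $G[1]*F$.
So in a product $T*G_1[1]*\dots*G_n[1]$ we can move $T$ to the right until it is absorbed, by (a), or reaches the end.
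Hence
\[
\langle\cT\rangle*\cA[1]\subset\cA[1]*\langle\cT\rangle.
\]
In the same way, $L$ moves to the right until it reaches the end or turns into an object of $\langle\cT\rangle$, by (b), which can then be moved on.
Hence $\cA*\cA[1]\subset\cA[1]*\cA$.
For $k\ge2$ we have $\cA*\cA[k]\subset\cA[k]*\cA$, because these extensions split.

Every object lies in some product $\cA[n_1]*\dots*\cA[n_r]$, and we can now sort the factors so that $n_1>\dots>n_r$.
Together with $\Hom^{<0}(\cA,\cA)=0$, this characterizes hearts of bounded t-structures \cite[Lemma 3.2]{bridgeland}.
\end{proof}

\subsection{Strips and cylinders}
\label{subsec_strips}

\begin{prop}\label{prop_tstructure}
Suppose that the subgroup $\im(e^{-\pi i\theta}Z(\Gamma))$ of $\mathbb R$ is discrete.
Then
\[
\cF(X)=\cP({>}\,\theta)*\cP({\le}\,\theta),\qquad \cP({>}\,\theta)\cap\cP({\le}\,\theta+1)=\cP((\theta,\theta+1]).
\]
\end{prop}

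\begin{proof}
1. \emph{Strips.}
After rotating and rescaling, we may assume that $\theta=0$ and $\im z(\Sigma)\subset\mathbb Z$.
Call a horizontal leaf in $\tX_\alpha$ regular if it has no endpoint in $\Sigma$.
All leaves at non-integer height are regular.
So the regular leaves fill disjoint maximal open strips, each of finite height or a half-plane, and every boundary line of a strip meets $\Sigma$.

The stabilizer of a strip acts freely, and so consists of horizontal translations.
If it is non-trivial, the strip covers a cylinder.
If it is trivial, the boundary of the strip contains only finitely many points of $\Sigma$.
This is because the horizontal saddle connections of $X$ are disjoint and non-isotopic, hence finite in number, and each has only two sides.

2. \emph{Sliding.}
Call a saddle connection \textbf{crossing} if it joins the bottom and the top of one strip and is graded with phase in $(0,1)$.
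By Lemma~\ref{lem_hom}, a crossing saddle connection $L$ has at most two basis morphisms of degree zero to saddle connections of phase $1$.
They are
\[
u_-:L\to h_-,\qquad u_+:L\to h_+,
\]
where $h_-$ leaves the bottom end of $L$ to the left along the strip, and $h_+$ leaves the top end to the right.
Each exists only if the leaf in question is a saddle connection.
By \eqref{eq_chain}, the fibers of $u_-$, of $u_+$ and of $(u_-,u_+):L\to h_-\oplus h_+$ are again crossing saddle connections.
They are obtained by sliding one or both ends of $L$ along $h_\pm$.

3. \emph{Generators.}
Let $\cT$ be the class of geodesic objects of phase $1$.
Let $\cL$ consist of
\begin{itemize}
\item the objects $L_n$, $n\in\mathbb Z$, for each horizontal cylinder of finite height,
\item for each strip of finite height with trivial stabilizer, the crossing saddle connection from the leftmost conical point on the bottom to the rightmost one on the top,
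\item the geodesic objects with phase in $(0,1)$ which lie in half-infinite cylinders.
\end{itemize}
Put $\cA=\langle\cT\cup\cL\rangle$.
By Proposition~\ref{prop_vanishing}, $\Hom^{<0}(\cA,\cA)=0$.
Finitely many slides turn any crossing saddle connection into a member of $\cL$, so all crossing saddle connections lie in $\cA$.

A non-horizontal saddle connection passes through finitely many strips.
Drag each point where it changes strips along its leaf to a conical point.
This gives a chain of crossing saddle connections.
So $\cT\cup\cL$ generates all saddle connections.
By \eqref{eq_resolution} it generates all geodesic objects, and by Lemma~\ref{lem_tighten} it generates $\cF(X)$.

4. \emph{Condition (a).}
Let $f:G\to T$ be non-zero.
If $G\in\cT$, then $f$ is an isomorphism.
Objects of the third kind in $\cL$ are orthogonal to $T$, by Lemma~\ref{lem_cylinder}.
So we may assume that $G$ is a crossing saddle connection.

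If $T$ is a closed geodesic, the same lemma shows that $G$ is one of the objects $L_n$ of its cylinder, and that $f$ is the image of a surjection $\cO(n)\to\cO_t$.
The fiber of $f$ is then $L_{n-\deg t}\in\cA$.

If $T$ is a saddle connection, then $f$ is a linear combination of $u_-$ and $u_+$.
If only one of them occurs, the fiber is a crossing saddle connection.
If both occur, $f$ is $(u_-,u_+)$ followed by a split epimorphism $T\oplus T\to T$.
The fiber then lies in $L'*T$, where $L'$ is a crossing saddle connection.
In both cases it lies in $\cA$.

5. \emph{Condition (b).}
Let $f:G\to L$ be non-zero and not an isomorphism.
By Proposition~\ref{prop_vanishing} and Lemma~\ref{lem_cylinder}, both $G$ and $L$ are crossing saddle connections.
By \eqref{eq_degree}, an angle of degree zero between them sweeps no horizontal direction, so it lies within one strip.
Hence $G=L_m$ and $L=L_n$ belong to the same cylinder, and $m<n$.

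Within the strip, the lift $p_kq_{k+n}$ of $L_n$ meets $p_0q_m$ exactly when $m-n\le k\le0$.
By Lemma~\ref{lem_hom}, both sides of
\[
\Psi:\Hom(\cO(m),\cO(n))\to\Hom(L_m,L_n)
\]
therefore have dimension $n-m+1$.
For $s\neq0$, the cone of $\Psi s$ is the image of a torsion sheaf, so it lies in $\cP(1)=\langle\cT\rangle$.
Since $\Hom(\cP(1),L_n)=0$, this cone does not have $L_n$ as a summand, and so $\Psi s\ne0$.
Thus $\Psi$ is bijective on this space, and the cone of $f$ lies in $\langle\cT\rangle$.

6. \emph{Conclusion.}
By Lemma~\ref{lem_heart}, $\cA$ is the heart of a bounded t-structure.
Its two halves are contained in $\cP({>}\,0)$ and $\cP({\le}\,0)$, and there are no non-zero morphisms from the first of these classes to the second.
Each half of a t-structure is the orthogonal of the other, so both inclusions are equalities.
Finally, $\cP({>}\,0)\cap\cP({\le}\,1)=\cA\subset\cP((0,1])$, and the reverse inclusion is clear.
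\end{proof}

\section{From flat structures to stability structures}

Subsection~\ref{subsec_stab} recalls the general facts we need, and Subsection~\ref{subsec_statement} states the theorems.
They are proved in the two subsections which follow.

\subsection{Spaces of stability structures}
\label{subsec_stab}

A \textbf{stability structure} $\sigma=(Z,\cP)$ on $\cF(X)$ consists of a homomorphism $Z:\Gamma\to\mathbb C$ and full additive subcategories $\cP(\phi)$, $\phi\in\mathbb R$, of \textbf{semistable} objects, subject to the following axioms.
\begin{enumerate}
\item $\cP(\phi+1)=\cP(\phi)[1]$.
\item $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$.
\item Every object lies in some $\cP(\phi_1)*\dots*\cP(\phi_n)$ with $\phi_1>\dots>\phi_n$. This is its \textbf{Harder--Narasimhan (HN) filtration}.
\item $Z(E)\in\mathbb R_{>0}e^{\pi i\phi}$ for $0\ne E\in\cP(\phi)$.
\item The \textbf{support property}: $\|E\|\le C|Z(E)|$ for all semistable $E$, for some norm on $\Gamma\otimes\mathbb R$ and some constant $C$.
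\end{enumerate}
Each $\cP(\phi)$ is then abelian of finite length, and its simple objects are called \textbf{stable}.

Write $\phi^\pm(E)$ for the extreme phases of the HN factors $F_i$ of $E$, and put $m(E)=\sum|Z(F_i)|$.
Given $\sigma$ and $\sigma'$, let $d(\cP,\cP')$ be the supremum, over $E\neq0$, of the differences between the two values of $\phi^\pm(E)$.
Let $d(\sigma,\sigma')$ be the same supremum with the differences of $\log m(E)$ included.
The metric $d(\sigma,\sigma')$ defines the topology of $\Stab(\cF(X))$.

We use three general results of Bridgeland \cite[Theorem 1.2, Lemmas 6.1 and 6.4, Proposition 8.1]{bridgeland}, in the form they take under the support property \cite{ks}.
\begin{enumerate}
\item[(B1)] The map $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Gamma,\mathbb C)$. It defines the complex structure.
\item[(B2)] If $\cP(\phi)\subset\cP'([\phi-\varepsilon,\phi+\varepsilon])$ for all $\phi$, then $d(\cP,\cP')\le\varepsilon$. If $Z_k\to Z$ and $d(\cP_k,\cP)\to0$, then $\sigma_k\to\sigma$.
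\item[(B3)] If $Z=Z'$ and $d(\cP,\cP')<1$, then $\sigma=\sigma'$.
\end{enumerate}

\subsection{Statement of the results}
\label{subsec_statement}

\begin{thm}\label{thm_stability}
For every flat structure $\alpha$ on $X$, the pair $\sigma_\alpha=(Z_\alpha,\cP_\alpha)$ is a stability structure on $\cF(X)$.
Its stable objects are the geodesic objects.
\end{thm}

\begin{thm}[Main Theorem]\label{thm_main}
The map $\cM(X)\to\Stab(\cF(X))$, $\alpha\mapsto\sigma_\alpha$, is a homeomorphism onto an open and closed subset.
Consequently the periods are local coordinates on $\cM(X)$, and in these coordinates the map is a biholomorphism onto a union of connected components.
\end{thm}

\begin{rem}
Our standing assumptions lose nothing.
For disconnected $X$, both sides are products.
If $|\Sigma|\le1$, the flat surface is a plane, a cone, a bi-infinite cylinder, or a torus without marked points.
For the plane and the cones, $\cF(X)=0$ and both spaces are points.
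For the cylinder, $\cF(X)$ is generated by local systems on the core circle and $\Gamma=\mathbb Z$.
Then $\cM(X)\cong\mathbb C$ maps onto one free orbit of rotation and scaling, which is a component.
The closed torus has no arcs, and lies outside the definition of $\cF(X)$ both here and in \cite{hkk}.

In \cite{hkk} the topology of $\cM(X)$ is described by pointwise convergence, which is a priori coarser than ours.
Since the periods are local coordinates for both, the two topologies agree.
\end{rem}

\subsection{Existence of Harder--Narasimhan filtrations}

\begin{proof}[Proof of Theorem~\ref{thm_stability}]
Axioms 1 and 4 hold by definition.
Axiom 2 follows from Proposition~\ref{prop_vanishing}, and axiom 5 from Corollary~\ref{cor_support}.
We prove axiom 3 in two steps, and then identify the stable objects.

1. \emph{Rational periods.}
Suppose $Z(\Gamma)\subset\mathbb Q+i\mathbb Q$.
Call a phase $\theta$ rational if $\tan\pi\theta\in\mathbb Q\cup\{\infty\}$.
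Proposition~\ref{prop_tstructure} applies to every rational phase.
For rational phases $a\le b$, put $\cD(a,b]=\cP({>}\,a)\cap\cP({\le}\,b)$.
If $\theta\in[a,b]$ is rational, then
\begin{equation}\label{eq_truncate}
\cD(a,b]=\cD(\theta,b]*\cD(a,\theta].
\end{equation}
Indeed, for $E\in\cD(a,b]$, the truncation triangle $E'\to E\to E''$ at $\theta$ has $E'\in E''[-1]*E\subset\cP({\le}\,b)$ and $E''\in E*E'[1]\subset\cP({>}\,a)$.

Every object lies in some $\cD(a,b]$.
By \eqref{eq_truncate}, it suffices to show that a non-zero $E\in\cD(a,b]$ has an HN filtration with phases in $(a,b]$ when $(a,b]\subset(\frac k2,\frac{k+1}2]$ for an integer $k$.
By Proposition~\ref{prop_tstructure}, such an $E$ lies in both $\cP((a,a+1])$ and $\cP((b-1,b])$.
So $Z(E)\in\mathbb R_{>0}e^{\pi i\phi}$ with $\phi\in(a,b]$, and $\phi$ is rational.
On these objects the quantity $|\re Z|+|\im Z|$ is additive, positive and discrete, and we use induction on it.

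Truncate $E$ at $\phi$.
If $E'=0$, then $E\in\cP((\phi-1,\phi])$.
Since $Z(E)$ has phase $\phi$, this forces $E\in\cP(\phi)$.
If $E'\ne0$, then $Z(E')$ has phase greater than $\phi$, so $E''\ne0$ as well.
By induction, $E'$ and $E''$ have HN filtrations with phases in $(\phi,b]$ and $(a,\phi]$.
Together these give one for $E$.

2. \emph{Arbitrary periods.}
Write $E$ as an iterated extension of geodesic objects of $\alpha$, and let $m$ be their total mass.
By Corollary~\ref{cor_support}, there is an $\varepsilon\in(0,1]$ such that distinct phases of geodesic objects of mass $\le15m$ differ by more than $\varepsilon$.
By Proposition~\ref{prop_deform}, there is a flat structure $\beta$ with rational periods which is $\varepsilon$-close to $\alpha$ on all of $X$.
Let $F_1,\dots,F_n$ be the HN factors of $E$ for $\sigma_\beta$, with phases $\psi_1>\dots>\psi_n$.

We bound their masses.
The sum $\sum_i|\im Z_\beta(F_i)|$ equals $\sum_k\im Z_\beta(H^kE)$, where cohomology is taken in the heart $\cP_\beta((0,1])$.
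By the long exact sequence, this number is subadditive in exact triangles.
The same holds for $\sum_i|\re Z_\beta(F_i)|$, using the heart $\cP_\beta((-\frac12,\frac12])$.
By Corollary~\ref{cor_compare}, $E$ is an iterated extension of $\sigma_\beta$-semistable objects of total mass $\le3m$.
Hence $|Z_\beta(F_i)|\le3\sqrt2\,m\le5m$.

Now apply Corollary~\ref{cor_compare} in the other direction.
Each $F_i$ is an iterated extension of geodesic objects of $\alpha$ of mass $\le15m$, with phases within $\varepsilon/\pi$ of $\psi_i$.
By the choice of $\varepsilon$, these phases all equal a single number $\phi_i$, and $\phi_1\ge\dots\ge\phi_n$.
So $F_i\in\cP_\alpha(\phi_i)$, and merging factors of equal phase gives the HN filtration for $\alpha$.

3. \emph{Stable objects.}
A simple object of $\cP(\phi)$ is a geodesic object, by the definition of $\cP(\phi)$.
Conversely, a geodesic object has a simple subobject, and the inclusion is an isomorphism by Proposition~\ref{prop_vanishing}.
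\end{proof}

\begin{rem}
Our description of $\cP(\phi)$ as an extension closure is the one used in \cite[\S4.3]{haiden}.
In \cite{hkk} the same category is described by listing its indecomposable objects.
The list is not needed here, but it can be recovered as follows.
By Lemma~\ref{lem_cylinder}, the local systems on each cylinder of phase $\phi$ form a direct summand of $\cP(\phi)$.
The saddle connections of phase $\phi$ are disjoint and, by Gauss--Bonnet, bound no immersed polygon.
By (F1), their extension closure is therefore the category of nilpotent representations of a quiver with relations.
The arrows are the angles of size $\pi$, and adjacent angles compose to zero.
These representations are modules over string algebras, whose indecomposables are the string and band modules \cite{br}.
Those are exactly the objects \eqref{eq_chain} of chains of constant phase $\phi$ with indecomposable local system.
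\end{rem}

\subsection{The map of moduli spaces}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The map is well defined, since isotopic flat structures have the same periods and the same geodesic objects.

1. \emph{The image is open and closed.}
We show that it contains every $\sigma'=(Z',\cP')$ with $d(\sigma',\sigma_\alpha)<\delta=1/30$.
Let $\gamma$ be a graded finite geodesic of $\alpha$.
Its HN factors for $\sigma'$ have phases within $\delta$ of $\phi(\gamma)$, and their total mass is within a factor $e^\delta$ of $|Z_\alpha(\gamma)|$.
Hence
\[
\|Z'-Z_\alpha\|_\alpha\le\pi\delta e^\delta+e^\delta-1<\tfrac16.
\]
Proposition~\ref{prop_deform} gives a flat structure $\beta$ with $Z_\beta=Z'$ which is $1$-close to $\alpha$.
By Corollary~\ref{cor_compare} and (B2), we have $d(\cP_\beta,\cP')\le1/\pi+\delta<1$.
So $\sigma'=\sigma_\beta$ by (B3).
A subset which contains a ball of fixed radius around each of its points is open and closed.

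2. \emph{The map is injective.}
Suppose $\sigma_\alpha=\sigma_\beta$.
By Lemma~\ref{lem_tighten}(1), two points of $\Sigma$ are joined by a saddle connection if and only if the arc between them is stable.
So $\alpha$ and $\beta$ have the same saddle connections up to isotopy, with the same lengths and phases.
By \eqref{eq_degree}, the angles between them also agree.
For each $p\in\Sigma$, there is thus a unique oriented isometry between the two tangent cones at $p$ which matches the saddle connections.
We use it to identify the two cones.

These data determine the Voronoi decomposition of the universal cover.
For $w$ in the tangent cone at $p$, let $D_w$ be the open disk with center $w$ and radius $|w|$.
The exponential map identifies the closed Voronoi cell of $p$ with the set of $w$ such that $D_w$ contains the endpoint of no saddle connection from $p$.
Such a $w$ also lies in the cell of $q\neq p$ exactly when $pq$ is a saddle connection ending on $\partial D_w$.
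Its position in the tangent cone at $q$ is then fixed by the isosceles triangle $pwq$.

So the cells and their gluing are the same for $\alpha$ and $\beta$.
The cells form a locally finite cover, and we obtain an equivariant isometry $\tX_\alpha\to\tX_\beta$ which fixes $\Sigma$ and preserves the horizontal direction.
It descends to a diffeomorphism $h$ of $X$ carrying $\alpha$ to $\beta$.
This diffeomorphism preserves the isotopy class of every oriented arc.
Choose finitely many arcs which cut $X$ into disks, once-punctured disks and half-strips.
Applying the Alexander method \cite[\S2.3]{fm} to them shows that $h$ is isotopic to the identity.
The two markings can now differ only by a shift, which is zero because saddle connections have the same phases for $\alpha$ and $\beta$.

3. \emph{The map is continuous.}
Let $\alpha_k\to\alpha$.
In polar coordinates near $\partial X$ we have $\alpha_k-\alpha=f_k\,dr+g_k\,d\vartheta$, with $g_k=0$ at $r=0$.
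So $f_k$ and $g_k/r$ tend to zero uniformly on compact sets.
Thus $\alpha_k$ is $\varepsilon_k$-close to $\alpha$ on $K_\alpha$, with $\varepsilon_k\to0$.
The periods converge as well, so $\sigma_{\alpha_k}\to\sigma_\alpha$ by Corollary~\ref{cor_compare} and (B2).

4. \emph{The inverse is continuous.}
Choose a basis $v_1,\dots,v_N$ of $\Hom(\Gamma,\mathbb C)$ with $\|v_j\|_\alpha\le1/6$, and let $\omega_j$ be the forms given by Proposition~\ref{prop_deform}.
For small $t\in\mathbb C^N$, the forms $\alpha_t=\alpha+\sum t_j\omega_j$ are a continuous family of flat structures with periods $Z_\alpha+\sum t_jv_j$.
By step 3 and (B1), $t\mapsto\sigma_{\alpha_t}$ is a chart around $\sigma_\alpha$.
In this chart the inverse map is $t\mapsto\alpha_t$, which is continuous.

Finally, the map commutes with the projections to $\Hom(\Gamma,\mathbb C)$, so the last assertion of the theorem follows from (B1).
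\end{proof}

\section{Further directions}

The argument says nothing about components of $\Stab(\cF(X))$ outside the image.
It does, however, use little about $\cF(X)$ beyond the morphisms between geodesics and the cones of those morphisms which lie in a single strip or cylinder.
This suggests trying it on categories whose objects have not been classified.

\begin{problem}
Find a version of Proposition~\ref{prop_tstructure} for the categories with coefficients in a perverse schober studied in \cite{chq}, and use it to treat surfaces of finite area.
\end{problem}

\end{document}
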